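# Tree-Level Gravitational Leptogenesis and the Spectral Shapes of Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational leptogenesis in the seesaw model has been attributed to a two-loop operator $\partial_\mu R\,j^\mu$, which is cubic in the Hubble rate $H$ and vanishes in radiation domination. We show that the same Lagrangian contains a tree-level source that is linear in $H$. Expansion makes the phase of the $\Delta L=2$ amplitude drift in time, and the drift acts as a chemical potential even when the right-handed (RH) neutrinos are too heavy to be produced. We compute this source in closed form with full quantum statistics. On the RH neutrino pole, the same expression reproduces the one-loop asymmetry of thermal leptogenesis. Far below the pole, it exceeds the two-loop source by a factor of order $10^4(T/H)^2$ or more for masses up to the natural seesaw scale. We solve the three-flavour evolution for an arbitrary expansion history. In weak washout, the observed asymmetry can arise without decays only for RH masses above about $10^{14}$ GeV. The associated break in the cosmic-string spectrum then lies above a MHz for kination, and a break in the interferometer band requires an equation of state $\omega\lesssim2/3$.

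## I. Introduction

Leptogenesis [1] connects the baryon asymmetry to the origin of neutrino masses, but it usually operates far above collider energies. Gravitational waves (GWs) offer an indirect test. If the RH neutrino masses $M_i$ come from the breaking of a gauged $U(1)_{B-L}$, cosmic strings form. The amplitude of their GW background measures the breaking scale [2], and its shape records the expansion history [3,4].

The shape is most informative when the mechanism itself needs a non-standard history. Samanta and Datta (SD) [5] proposed such a case. They used the operator $\partial_\mu R\,j^\mu$ [6], which McDonald and Shore derived at two loops in the seesaw model [7,8]. Its effect is proportional to $1-3\omega$, and it favours a stiff era. For kination ($\omega=1$), SD obtained a one-flavour master formula. They concluded that $M_1\lesssim10^8$ GeV and $G\mu\lesssim10^{-12}$ could be probed through a flat and then rising spectrum. Flavour effects in this mechanism were studied in Ref. [9]. Recent work linking stiff eras, GWs and leptogenesis relies instead on decays of real RH neutrinos [10,11].

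Known ways to generate an asymmetry with only *virtual* RH neutrinos fall into three categories.

*Category A:* an additional particle supplies the departure from equilibrium, through its decays or the scatterings of its decay products [12,13].

*Category B:* an additional background field makes the coefficient $C_5$ of the Weinberg operator time dependent. Pascoli, Turner and Zhou [14] found a source proportional to ${\rm Im\,Tr}\,C_5^\dagger\dot C_5$, a relative of spontaneous baryogenesis [15].

*Category C:* nothing is added, and the expansion does the work. Here the leading known source is the two-loop one [7,8], which SD use.

In this article we show that Category C starts at tree level. After a Weyl rescaling, the expansion appears as time-dependent masses $aM_i$, where $a$ is the scale factor. The Weinberg operator then scales as $1/a$ with a fixed phase, so the source of Ref. [14] vanishes. The dimension-seven operator from the same diagram scales as $1/a^3$ and has a different phase. The phase of their sum therefore drifts. The effect depends on the expansion rate of the plasma, so it cannot appear in a vacuum effective action built from curvature.

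The underlying idea, that a slowly varying scattering phase pumps charge, is familiar from mesoscopic physics [16]. Berry phases have also been discussed in baryogenesis [17], and our linear-response treatment is in the spirit of Ref. [18]. To our knowledge, the resulting seesaw source has not been identified before.

Section II collects the GW relations we need. Section III presents the source, the new master equation and their consequences. The derivations are in the auxiliary sections.

## II. Gravitational waves from cosmic strings

We use the same cosmology as SD. Entropy is conserved, and a fluid with $1/3<\omega\le1$ dominates above a temperature $T_*$:

$$
H=H_{\rm rad}\left[1+(T/T_*)^{3\omega-1}\right]^{1/2},\qquad H_{\rm rad}=3.42\,T^2/M_{Pl}. \tag{1}
$$

Here $M_{Pl}=2.435\times10^{18}$ GeV and $g_*=106.75$.

String loops are born with length $\alpha_\ell t$ and shrink at the rate $\Gamma_{GW}G\mu$, where $\alpha_\ell\simeq0.1$ and $\Gamma_{GW}\simeq50$. Loops born in radiation domination give a flat spectrum. The plateau ends at the frequency emitted, at half-life, by loops born at $T_*$ [3–5]:

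$$
f_*=\sqrt{\frac{8}{\alpha_\ell\Gamma_{GW}G\mu}}\;2H_{\rm rad}(T_*)\frac{a_*}{a_0}\simeq1.3\times10^{-3}\,{\rm Hz}\;\frac{T_*}{\rm GeV}\left(\frac{10^{-7}}{G\mu}\right)^{1/2}. \tag{2}
$$

A scaling network emits a fixed fraction of the total energy per Hubble time. In the stiff era this gives $\Omega_{GW}\propto a^{1-3\omega}$ at $f\propto a^{-(1+3\omega)/2}$. Well above the break, therefore [3],

$$
\Omega_{GW}\propto f^{\,n_{GW}},\qquad n_{GW}=\frac{2(3\omega-1)}{3\omega+1}. \tag{3}
$$

The CMB requires $G\mu\lesssim10^{-7}$ [19]. Pulsar timing restricts stable strings to $G\mu\lesssim10^{-10}$, while metastable strings can be heavier [20].

## III. Gravitational leptogenesis, results and discussion

We take the minimally coupled seesaw model with Yukawa interaction $Y_{\alpha i}\bar\ell_\alpha\tilde\phi N_{Ri}$ and $M_1\le M_2\le M_3$, and define $k=Y^\dagger Y$. In the light-neutrino mass basis, $vY=\sqrt m\,\Omega\sqrt M$, where $v=174$ GeV and $\Omega$ is complex orthogonal [21]. We order $m_1\le m_2\le m_3$.

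RH neutrino exchange enters through the matrix

$$
F(s)=Y\,{\rm diag}\!\left(\frac{M_i}{M_i^2-s}\right)Y^T=C_5+s\,C_7+s^2C_9+\dots \tag{4}
$$

The relevant CP-odd quantities are

$$
\delta_\alpha=\sum_i\frac{{\rm Im}\,\Omega_{\alpha i}^2}{M_i^2},\qquad
\mathcal J_n={\rm Im\,Tr}\,C_5^\dagger C_{5+2n}=\sum_{i,j}\frac{{\rm Im}\,k_{ji}^2}{M_jM_i^{2n+1}}=\sum_{\alpha,i}\frac{m_\alpha^2\,{\rm Im}\,\Omega_{\alpha i}^2}{v^4M_i^{2n}}. \tag{5}
$$

We work at lowest order in $Y$ and in the Standard Model (SM) couplings, and at first order in $H/T$.

*The source.* For $T\ll M_1$, a plasma with no initial asymmetry obeys (AUX A and B)

$$
\boxed{\;\dot n_{B-L}+3Hn_{B-L}=\frac{3\pi j_2}{8}\,H\,T^7\,\mathcal J_1=0.02005\,H\,T^7\;{\rm Im\,Tr}\,C_5^\dagger C_7\;} \tag{6}
$$

The two thermal constants that govern washout and production are

$$
j_1=\frac{28\zeta(3)}{\pi^2}-\frac{155\zeta(5)}{\pi^4}-2\ln2=0.37395,\qquad
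j_2=\frac{7\zeta(3)}{2\pi^2}-\frac{70\zeta(5)}{\pi^4}+\frac{1281\zeta(7)}{4\pi^6}=0.017016. \tag{7}
$$

Equation (6) has no loop factor, no Boltzmann factor and no factor $1-3\omega$. It corresponds to effective chemical potentials $\mu_\alpha^{\rm eff}=-1.80\,HT^2\delta_\alpha$.

Orthogonality of $\Omega$ gives $\sum_\alpha\delta_\alpha=0$. The total asymmetry would therefore vanish if all three flavours were in equilibrium, a feature that a one-flavour treatment misses.

There is a strong check on the calculation. Evaluated on the pole $s=M_1^2$, the same tree-level expression gives the standard source of thermal leptogenesis. This includes its sign, its normalisation and both one-loop functions (AUX A3). Thermal leptogenesis near equilibrium and Eq. (6) are thus the resonant and non-resonant parts of one effect.

*The master equation.* Let $z=M_1/T$, and let $N_\alpha$ be the antilepton-minus-lepton density of flavour $\alpha$ divided by $n_\gamma=2\zeta(3)T^3/\pi^2$. At leading order in $1/z^2$ (AUX C1),

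$$
\frac{dN_\alpha}{d\ln z}=-\frac{\Gamma_\alpha}{H}\Big(N_\alpha+c\sum_\beta N_\beta\Big)+4\sigma\,\frac{m_\alpha^2\delta_\alpha}{v^4}\,T^4, \tag{8}
$$

$$
\Gamma_\alpha=\frac{9j_1}{32\pi}\frac{m_\alpha^2T^3}{v^4},\qquad \sigma=\frac{3\pi^3j_2}{64\zeta(3)}=0.02057 .
$$

The spectator coefficient is $c=1/3$ if the top Yukawa interaction is in equilibrium, and $c=1/2$ if no Yukawa interaction is.

Like SD, we start from zero asymmetry at a temperature $T_{\rm in}$. For constant $c$ and any expansion history, the solution is

$$
\boxed{\;N^f_{B-L}=\frac{4\sigma}{v^4}\int_0^{T_{\rm in}}dT\,T^3\sum_{\alpha,\beta}\left[e^{-\tau(T)A}\right]_{\alpha\beta}m_\beta^2\,\delta_\beta\;} \tag{9}
$$

where $A_{\alpha\beta}=(m_\alpha/m_3)^2(\delta_{\alpha\beta}+c)$ and $\tau(T)=\int_0^T(\Gamma_3/H)\,dT'/T'$. For the history in Eq. (1), with $p=3\omega-1$,

$$
\tau=\frac{T}{T_d}\,{}_2F_1\!\left(\tfrac12,\tfrac1p;1+\tfrac1p;-\Big(\frac T{T_*}\Big)^{p}\right),\qquad T_d=1.54\times10^{13}\,{\rm GeV}\left(\frac{0.05\,\rm eV}{m_3}\right)^2. \tag{10}
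$$

For kination this reduces to $\tau=(T_*/T_d)\,{\rm arcsinh}(T/T_*)$. Equation (9) replaces the master formula of SD. The stiff era is no longer needed to create the source. Its role is to reduce $\tau$.

In weak washout the expansion rate drops out. Including the next term in $1/z^2$,

$$
N^0_{B-L}=\sigma\left[\mathcal J_1T_{\rm in}^4-344\,\mathcal J_2T_{\rm in}^6+\dots\right]. \tag{11}
$$

The second coefficient is evaluated with Boltzmann statistics. It is large because the scattering channels partly cancel in the first term, and it must be kept.

We call the regime $z_{\rm in}\ge25$ *decay free*. There the equilibrium abundance of $N_1$ is below $10^{-9}$. This is far below the required $N_{B-L}=4.7\times10^{-8}$, which follows from $\eta_B=6.1\times10^{-10}\simeq0.013N_{B-L}$.

*Comparison with the two-loop source.* The equilibrium asymmetry used by SD is

$$
N^{eq}=\frac{\pi^2\dot R\,\Sigma}{36(4\pi)^4\zeta(3)T},\qquad \Sigma=\sum_{i<j}\frac{{\rm Im}\,k_{ij}^2}{M_iM_j}\ln X_{ij},\qquad X_{ij}=\frac{M_j^2}{M_i^2}. \tag{12}
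$$

It contains the same phases as $\mathcal J_1$, so these cancel in the ratio of the two sources for each pair $i<j$. With $\bar m^2=\sum_\alpha m_\alpha^2$ (AUX C2),

$$
\left|\frac{\text{two-loop}}{\text{tree}}\right|_{ij}\le1.4\times10^{-4}\left(\frac HT\right)^2\left(\frac{\bar mM_i}{v^2}\right)^2\frac{X_{ij}\ln X_{ij}}{X_{ij}-1}. \tag{13}
$$

Since $v^2/\bar m\simeq6\times10^{14}$ GeV and a thermal plasma needs $H\ll T$, the two-loop term is negligible. The hierarchy enhancement left open in Ref. [8] would only replace $M_i$ by $M_j$ in the second bracket.

The intermediate-scale window of SD needs a separate comment, because it has $T_{\rm in}\gg M_1$. They set $T_{\rm in}^2=M_1M_{Pl}$, which expresses the weak-field condition $H\lesssim M_1$ in *radiation* domination. In kination, Eq. (1) gives instead $H(T_{\rm in})/T_{\rm in}\simeq3.4\,M_1/T_*$. Their benchmark, $M_1=10^8$ GeV and $M_1/T_*=1.3\times10^3$, then has $H\simeq7\times10^{16}$ GeV. This exceeds $M_1$, the temperature and the inflationary bound of $5\times10^{13}$ GeV [22].

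If one imposes $H\le M_1\le10^8$ GeV, their evolution equation with Eq. (12) gives (AUX C2)

$$
|N_{B-L}|\le6\times10^{-14}\,(\tilde m/{\rm eV})^2,\qquad \tilde m=\max_i\,k_{ii}v^2/M_i. \tag{14}
$$

That window is therefore closed unless the light masses result from cancellations among keV-sized terms.

*Where the mechanism can work.* In the decay-free regime, Eq. (11) implies a bound of Davidson–Ibarra type [23] (AUX C3):

$$
|N^0_{B-L}|\le5.9\times10^{-7}\;{\rm Tr}\,k\;\frac{(m_3-m_1)\,T_{\rm in}}{v^2}. \tag{15}
$$

With $m_3-m_1\le0.05$ eV and the perturbativity condition ${\rm Tr}\,k\le4\pi$, the observed asymmetry requires

$$
T_{\rm in}\gtrsim3.8\times10^{12}\ {\rm GeV},\qquad M_1\gtrsim10^{14}\ {\rm GeV}. \tag{16}
$$

The observed value can be reached. Take two RH neutrinos, light masses $(0,\,0.0086,\,0.05)$ eV, and

$$
\Omega_{31}^2=\Omega_{22}^2=1+i,\qquad \Omega_{21}^2=\Omega_{32}^2=-i,
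$$

$$
M_2=2M_1=3.6\times10^{15}\,{\rm GeV},\qquad T_{\rm in}=6\times10^{13}\,{\rm GeV}.
$$

Then $z_{\rm in}=30$, $k_{11}=4.7$ and $k_{22}=7.4$, and Eq. (11) gives $N^0_{B-L}=8.5\times10^{-8}$.

For kination with $T_*=1.5\times10^{12}$ GeV, one has $H/T=3.4\times10^{-3}$ and $\tau=0.43$ at $T_{\rm in}$. The washout factor is close to $e^{-4\tau/3}=0.57$, which leaves $N^f_{B-L}\simeq5\times10^{-8}$. The ratio in Eq. (13) is at most $3\times10^{-8}$ here. In pure radiation domination $\tau=3.9$, and only a few per cent of $N^0_{B-L}$ survives. This example therefore needs the stiff era.

*Consequences for the GW spectrum.* Suppose the asymmetry has this decay-free, weak-washout origin, the history is that of Eq. (1), and $H\le10^{-2}T$ at $T_{\rm in}$ so that the plasma can thermalise. Three consequences follow (AUX C4).

1. If the RH masses come from $B-L$ breaking at a scale $\Lambda_{CS}\gtrsim M_1$, with $\mu\simeq\Lambda_{CS}^2$, then $G\mu\gtrsim10^{-10}$. The strings must form non-thermally, and over most of this range they must be metastable or diluted by inflation.
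2. For kination, $T_*\gtrsim2\times10^9$ GeV and $f_*\gtrsim2$ MHz. A rise $\Omega_{GW}\propto f$ seen by an interferometer would count *against* this origin, which reverses the conclusion of SD.
3. A break below 1 kHz requires $\omega\lesssim2/3$, and hence $n_{GW}\lesssim2/3$.

We end with the limitations. Equations (6) and (8) are leading-order results. Thermal masses, for example, shift the effective invariant mass in the source by about $0.4T^2$, compared with a leading value of $3.6T^2$. The example has Yukawa couplings near the perturbative limit, so corrections of tens of per cent are plausible.

The stage that heats the plasma to $T_{\rm in}$ is model dependent and may contribute at the same order, with either sign. The bounds (15) and (16) are derived for weak washout only. Finally, the three GW statements are necessary conditions. We have not constructed a string model that satisfies all current GW limits.

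# Auxiliary

## AUX A: Derivation of the source

*A1. Transitions with a drifting amplitude.* Write the metric as $a^2(\eta)\eta_{\mu\nu}$ and rescale the fields, as in Ref. [8]. The theory becomes the flat one with $M_i\to aM_i$. A non-conformal curvature coupling of the Higgs field adds only a mass term of order $H^2$. At lowest order in the SM couplings, the plasma is therefore static in these variables. We set $a=1$ at the time considered.

Integrating out the RH neutrinos gives an interaction $V=\sum_A\lambda_A(\eta)O_A+{\rm h.c.}$, where each $O_A$ raises $L$ by two. Consider a pair of plasma states $i,f$ with $L_f=L_i+2$ and $E=E_f-E_i$. By hermiticity, both directions have the same transition probability,

$$
\Big|\sum_A\tilde\lambda_A(E)\langle f|O_A|i\rangle\Big|^2,\qquad \tilde\lambda_A(E)=\int d\eta\,\lambda_Ae^{iE\eta}.
$$

The thermal weights of the two states satisfy

$$
p_i-p_f=2\sqrt{p_ip_f}\,\sinh\frac{E-\Delta\mu}{2T},
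$$

where $\Delta\mu=\mu_\alpha+\mu_\beta+2\mu_\phi$ for a transition that creates flavours $\alpha$ and $\beta$. The net number of such transitions is

$$
\int\frac{dE}{2\pi}\,2\sinh\!\Big(\frac{E-\Delta\mu}{2T}\Big)\,\tilde\lambda_A^*\,\rho_{AB}(E)\,\tilde\lambda_B, \tag{A1}
$$

$$
\rho_{AB}(E)=\sum_{i,f}\sqrt{p_ip_f}\,\langle f|O_A|i\rangle^*\langle f|O_B|i\rangle\,2\pi\delta(E_f-E_i-E).
$$

The matrix $\rho$ is Hermitian and varies on the scale $T$, whereas $\tilde\lambda$ is concentrated at $|E|\ll T$. At first order we may therefore set $\rho=\rho(0)$ and linearise the hyperbolic sine. Since $E\tilde\lambda$ is the transform of $i\dot\lambda$, Parseval's identity turns Eq. (A1) into

$$
-\frac1T\int d\eta\left[\Delta\mu\;\lambda^\dagger\rho(0)\lambda+{\rm Im}\,\lambda^\dagger\rho(0)\dot\lambda\right]. \tag{A2}
$$

Multiplying $\lambda$ by a slow real window function multiplies the integrand by the square of that function. The integrand is thus the local rate.

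Corrections to $V$ that contain $\dot a$ are multiplied by $E-\Delta\mu$ in Eq. (A1), so they are of second order. Only $\rho(0)$ appears in Eq. (A2). We therefore need only the ordinary on-shell amplitude $\mathcal M$ and its derivative at fixed comoving momenta,

$$
\dot{\mathcal M}=H\sum_iM_i\,\partial\mathcal M/\partial M_i .
$$

*A2. The seesaw amplitude.* Take $\ell_{\alpha a}(p_1)\,\ell_{\beta b}(p_2)\,\phi_c(p_3)\,\phi_d(p_4)$ all outgoing, with energies of either sign. Let $s_{ij}=(p_i+p_j)^2$, so that $s_{12}+s_{13}+s_{14}=0$. The amplitude is

$$
\mathcal M=[12]\left(\epsilon_{ac}\epsilon_{bd}F_{\alpha\beta}(s_{13})+\epsilon_{ad}\epsilon_{bc}F_{\alpha\beta}(s_{14})\right),\qquad |[12]|^2=|s_{12}| .
$$

Abbreviate $F_3=F_{\alpha\beta}(s_{13})$ and $F_4=F_{\alpha\beta}(s_{14})$. The isospin sum is

$$
\sum\mathcal M^*\dot{\mathcal M}=|s_{12}|\left[4F_3^*\dot F_3+4F_4^*\dot F_4+2F_3^*\dot F_4+2F_4^*\dot F_3\right], \tag{A3}
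$$

and $\sum|\mathcal M|^2$ is the same expression without dots.

The weight $\sqrt{p_ip_f}$ supplies a factor $\sqrt{n(1\pm n)}$ for each leg, where $n$ is its occupation number. The measure is therefore

$$
d\Phi=(2\pi)^4\delta^4\Big(\sum p\Big)\prod_{l=1,2}\frac{d^4p_l\,\delta(p_l^2)}{(2\pi)^3\,2\cosh(p^0_l/2T)}\prod_{l=3,4}\frac{d^4p_l\,\delta(p_l^2)}{(2\pi)^3\,2\sinh(|p^0_l|/2T)} .
$$

A symmetry factor $1/4$ correctly counts all three channels, $\bar\phi\bar\phi\to\ell\ell$, $\bar\ell\bar\ell\to\phi\phi$ and $\bar\ell\bar\phi\to\ell\phi$. Each transition creates two units of lepton number. For the lepton-minus-antilepton density $n_\alpha$, Eq. (A2) gives

$$
\dot n_\alpha+3Hn_\alpha=-\frac1{2T}\sum_\beta\int d\Phi\left[\Delta\mu\sum|\mathcal M|^2+{\rm Im}\sum\mathcal M^*\dot{\mathcal M}\right]. \tag{A4}
$$

Now expand Eq. (4). We have $\dot C_{5+2n}=-(2n+1)H\,C_{5+2n}$ and $C_5={\rm diag}(m_\alpha)/v^2$. At leading order,

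$$
\sum|\mathcal M|^2=12|s_{12}|\,\frac{m_\alpha^2}{v^4}\,\delta_{\alpha\beta},\qquad
{\rm Im}\sum\mathcal M^*\dot{\mathcal M}=-12H|s_{12}|(s_{13}+s_{14})\frac{m_\alpha^2\delta_\alpha}{v^4}\,\delta_{\alpha\beta}.
$$

Define $I_W=\int d\Phi\,|s_{12}|$ and $I_n=\int d\Phi\,|s_{12}|(s_{13}^n+s_{14}^n)$. Then

$$
\dot n_\alpha+3Hn_\alpha=-\frac{m_\alpha^2}{v^4T}\left[12I_W(\mu_\alpha+\mu_\phi)-6HI_1\delta_\alpha\right]. \tag{A5}
$$

Keeping every term linear in $C_5$, the total source of $B-L$ is

$$
\mathcal S=-\frac{6H}{T}\sum_{n\ge1}n\,I_n\,\mathcal J_n . \tag{A6}
$$

This is an asymptotic series in $1/z^2$. AUX B shows that

$$
I_W=\frac{j_1T^6}{128\pi},\qquad I_1=-\frac{\pi j_2T^8}{16}, \tag{A7}
$$

which gives Eq. (6).

*A3. Check on the pole.* This subsection is a cross-check and is not used elsewhere. Let $P_j(s)=M_j/(M_j^2-s)$. Near $s_{13}=M_1^2$, we have $\dot P_1\simeq-2HM_1^3/(M_1^2-s_{13})^2$. Summed over flavours, the double-pole terms are

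$$
\sum|\mathcal M|^2\simeq\frac{4|s_{12}|k_{11}^2M_1^2}{(M_1^2-s_{13})^2},
$$

$$
{\rm Im}\sum\mathcal M^*\dot{\mathcal M}\simeq\frac{2HM_1^3|s_{12}|}{(M_1^2-s_{13})^2}\sum_{j\ne1}{\rm Im}\,k_{1j}^2\left[4P_j(M_1^2)+2P_j(s_{14})\right].
$$

Set $s_{14}=-uM_1^2$ and average over $u\in[0,1]$ with weight $|s_{12}|\propto1-u$. With $X=M_j^2/M_1^2$,

$$
M_1P_j(M_1^2)=\frac{\sqrt X}{X-1},\qquad M_1\langle P_j(s_{14})\rangle=2\sqrt X\left[(1+X)\ln\frac{1+X}X-1\right].
$$

The ratio of the two double-pole terms is the mean drift rate of the phase. It equals $-2HM_1\epsilon_1/\Gamma_{N_1}$, where $\Gamma_{N_1}=k_{11}M_1/8\pi$ and

$$
\epsilon_1=\frac1{8\pi k_{11}}\sum_{j\neq1}{\rm Im}\,k_{1j}^2\;\sqrt X\left[\frac1{1-X}+1-(1+X)\ln\frac{1+X}X\right].
$$

This is exactly the one-loop decay asymmetry of Ref. [24].

Regulate the common double pole with the width $\Gamma_{N_1}$, and use Boltzmann statistics. The resonant transition rate is then $\gamma_D/4$, with $\gamma_D=n_{N_1}^{eq}\Gamma_{N_1}K_1(z)/K_2(z)$. Equation (A4) becomes

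$$
\dot n_L+3Hn_L=\epsilon_1Hz\,\frac{K_1}{K_2}\,n^{eq}_{N_1}=-\frac{\epsilon_1}{a^3}\frac{d}{dt}\left(a^3n_{N_1}^{eq}\right).
$$

This is the standard strong-washout source [25].

## AUX B: The thermal integrals

*B1. Boltzmann statistics.* In this limit $d\Phi$ factorises into $\sqrt s\,K_1(\sqrt s/T)\,ds$ and a uniform angular average. The $\ell\ell$ channels have $|s_{12}|=s$. The $\ell\phi$ channel has $|s_{12}|=(1-u)s$, with the other two invariants equal to $s$ and $-us$. The two classes carry equal total weight. Using $\int_0^\infty x^{2m+2}K_1(x)\,dx=2^{2m+1}m!\,(m+1)!$, we find

$$
I_W=\frac{T^6}{4\pi^5},\qquad \frac{I_n}{I_W}=\left[\frac12+\frac{(-1)^n(n+3)}{(n+1)(n+2)}\right]\frac{4^n(n+1)!\,(n+2)!}{2}\,T^{2n}. \tag{B1}
$$

In particular, $I_1=-T^8/\pi^5$ and $I_2=264\,T^{10}/\pi^5$. The value of $I_W$ reproduces the known washout rate $3m^2T^3/(4\pi^3v^4)$ [25].

The bracket equals $-1/6$ for $n=1$. Because this results from a partial cancellation, we compute $I_W$ and $I_1$ exactly.

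*B2. Position space.* Define

$$
g=\int\frac{d^4p}{(2\pi)^3}\frac{\delta(p^2)\,e^{-ip\cdot X}}{2\sinh(|p^0|/2T)},\qquad h=i\int\frac{d^4p}{(2\pi)^3}\frac{\delta(p^2)\,{\rm sgn}(p^0)\,e^{-ip\cdot X}}{2\cosh(p^0/2T)} .
$$

Since $|s_{12}|=2p_1\!\cdot p_2\,{\rm sgn}(p_1^0p_2^0)$ and $s_{13}+s_{14}=-2p_3\!\cdot p_4$,

$$
I_W=2\int d^4X\,g^2(\partial h)^2,\qquad I_1=4\int d^4X\,(\partial g)^2(\partial h)^2 .
$$

Let $u_\pm=\pi T(r\pm t)$, $x=u_++u_-$ and $y=u_+-u_-$. The standard Fourier transforms of $1/\sinh$ and $1/\cosh$ give $g=T^2G/4x$ and $h=T^2Q/4x$, where

$$
G=\tanh u_++\tanh u_-,\qquad Q={\rm sech}\,u_--{\rm sech}\,u_+ .
$$

Introduce

$$
\kappa=\coth x,\qquad \lambda=\frac1{\sinh x},\qquad \xi=\frac1x,\qquad e=\frac{\sinh x}{\cosh x+\cosh y}.
$$

These satisfy $\kappa^2=1+\lambda^2$ and $\partial_xe=\kappa e-e^2$. With subscripts $\pm$ denoting $\partial/\partial u_\pm$,

$$
G=2e,\quad G_+G_-=4\lambda^2e^2,\quad Q^2=4(\kappa-\lambda)e-4e^2,\quad Q_+Q_-=2\lambda e-4\kappa\lambda e^2 .
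$$

It follows that $(\partial g)^2=-\pi^2T^6\xi^2\Psi/4$ and $(\partial h)^2=\pi^2T^6\xi^2\,\Xi/4$, where

$$
\Psi=G_+G_--\partial_x(\xi G^2)=4e^2(B+2\xi e),\qquad \Xi=-Q_+Q_-+\partial_x(\xi Q^2)=2e(A_0+A_1e+A_2e^2).
$$

The coefficients are

$$
B=\lambda^2-2\xi\kappa+\xi^2,\qquad A_0=-\lambda+2\xi-2\xi^2(\kappa-\lambda),
$$

$$
A_1=2\kappa\lambda-2\xi(3\kappa-\lambda)+2\xi^2,\qquad A_2=4\xi .
$$

The measure is $d^4X=x^2dx\,dy/(4\pi^3T^4)$ with $x>0$. Heine's integral gives $\int dy\,e^{l+1}=2\mathcal Q_l(\kappa)$, where $\mathcal Q_l$ is the Legendre function of the second kind and $\mathcal Q_0=x$. We obtain Eq. (A7) with

$$
j_1=16\int_0^\infty dx\,\xi^2U_2,\qquad j_2=16\int_0^\infty dx\,\xi^2(BU_2+2\xi U_3), \tag{B2}
$$

where $U_l=A_0\mathcal Q_l+A_1\mathcal Q_{l+1}+A_2\mathcal Q_{l+2}$.

*B3. Residues.* Both integrands are even and meromorphic, with poles only at $x=i\pi n$, $n\neq0$. Their integrals along ${\rm Im}\,x=(n+\frac12)\pi$ tend to zero as $n\to\infty$, so we close the contour in the upper half plane.

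At $x=i\pi n+\varepsilon$, we have $\mathcal Q_l=i\pi n\,\mathcal P_l(\kappa)+O(\varepsilon^{l+1})$, where $\mathcal P_l$ is the Legendre polynomial. The remainder produces no pole. Hence

$$
j_a=-16\pi^2\sum_{n\ge1}n\,r_n^{(a)}, \tag{B3}
$$

where $r_n^{(a)}$ is the residue of the integrand in Eq. (B2) after the replacement $\mathcal Q_l\to\mathcal P_l$. This replacement gives

$$
\begin{aligned}
U_2\to{}&\lambda+\tfrac{11}2\lambda^3+5\lambda^5+\xi\left[2\lambda^2+\tfrac52\lambda^4+\kappa(2\lambda+5\lambda^3)\right]+\xi^2\left[2\kappa\lambda^2+2\lambda+3\lambda^3\right],\\
U_3\to{}&\kappa\left(\lambda+\tfrac{15}2\lambda^3+\tfrac{35}4\lambda^5\right)+\xi\left[\kappa\left(3\lambda^2+\tfrac{21}4\lambda^4\right)+2\lambda+10\lambda^3+\tfrac{35}4\lambda^5\right]\\
&+\xi^2\left[3\lambda^2+\tfrac{15}4\lambda^4+\kappa(2\lambda+5\lambda^3)\right].
\end{aligned}
$$

Total derivatives have no residue, so we may replace $\xi^m\kappa\lambda^l$ by $-(m/l)\xi^{m+1}\lambda^l$. The two integrands reduce to

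$$
\begin{aligned}
(1):\quad&\xi^2\left(\lambda+\tfrac{11}2\lambda^3+5\lambda^5\right)-\xi^4(4\lambda+2\lambda^3)+\xi^3\left(2\lambda^2+\tfrac52\lambda^4\right)-4\xi^5\lambda^2,\\
(2):\quad&\xi^2\left(\lambda^3+\tfrac{11}2\lambda^5+5\lambda^7\right)+\xi^4\left(\lambda+\tfrac{15}2\lambda^3+8\lambda^5\right)-\xi^6(8\lambda+12\lambda^3)\\
&+\xi^3\left(2\lambda^4+\tfrac52\lambda^6\right)-\tfrac32\xi^5\lambda^4-6\xi^7\lambda^2 .
\end{aligned}
$$

The principal part of $\lambda^l$ is $(-1)^{nl}$ times the entry below.

| $l$ | Principal part |
|---|---|
| 1, 2 | $\varepsilon^{-l}$ |
| 3 | $\varepsilon^{-3}-\frac12\varepsilon^{-1}$ |
| 4 | $\varepsilon^{-4}-\frac23\varepsilon^{-2}$ |
| 5 | $\varepsilon^{-5}-\frac56\varepsilon^{-3}+\frac38\varepsilon^{-1}$ |
| 6 | $\varepsilon^{-6}-\varepsilon^{-4}+\frac8{15}\varepsilon^{-2}$ |
| 7 | $\varepsilon^{-7}-\frac76\varepsilon^{-5}+\frac{259}{360}\varepsilon^{-3}-\frac5{16}\varepsilon^{-1}$ |

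With $\xi_n=1/(i\pi n)$, the residue of $\xi^m\varepsilon^{-l}$ is $(-1)^{l-1}\binom{m+l-2}{l-1}\xi_n^{m+l-1}$. Therefore

$$
r_n^{(1)}=\left[(-1)^n-1\right]\left(5\xi_n^6+\xi_n^4\right)+\tfrac18(-1)^n\xi_n^2,
$$

$$
r_n^{(2)}=42\xi_n^8+(-1)^n\left(63\xi_n^8+\tfrac{14}3\xi_n^6+\tfrac7{24}\xi_n^4\right).
$$

Summing Eq. (B3) gives Eq. (7).

The independent Boltzmann calculation in B1 corresponds to $j_1=32/\pi^4=0.3285$ and $j_2=16/\pi^6=0.01664$. Quantum statistics thus raise the washout integral by 14% and the source by 2%.

## AUX C: The master equation and the bounds

*C1. Evolution.* For each lepton doublet, $n_\alpha=\mu_\alpha T^2/3$. If the top Yukawa interaction is in equilibrium and baryon number vanishes, then $\mu_Q=-\mu_\phi/3$ and $\mu_t=2\mu_\phi/3$. Hypercharge neutrality reads $\mu_Q+2\mu_t+2\mu_\phi=\sum_\alpha\mu_\alpha$. This gives $\mu_\phi=c\sum_\alpha\mu_\alpha$ with $c=1/3$. Without the quarks, $c=1/2$.

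Dividing Eq. (A5) by $-Hn_\gamma$ gives Eq. (8). Since $d\tau/d\ln z=-\Gamma_3/H$, the matrix $e^{-\tau A}$ is an integrating factor, and Eq. (9) follows.

Without washout, the $n$th term of Eq. (A6) integrates to

$$
-\frac{3n\,I_n\,\mathcal J_n}{(n+1)\,T\,n_\gamma}\bigg|_{T_{\rm in}} .
$$

The second coefficient in Eq. (11) is therefore $4I_2/(3|I_1|T^2)=344$.

For a single $M_i$, the next two terms relative to the first are $-6.8\times10^3/z^4$ and $-3.2\times10^6/z^6$, by Eq. (B1). At $z=25$ they sum to $-0.03$, and they reduce the magnitude of the asymmetry.

The first term with no factor of $C_5$ follows from Eq. (A3) by the same angular average. It contributes $-18\,T_{\rm in}^8\,{\rm Im\,Tr}\,C_7^\dagger C_9$ to $N^0_{B-L}$. To bound it, use $\max_{0\le r\le1}r^3(1-r^2)=0.186$ and $\sum_{i<j}|k_{ij}|^2\le({\rm Tr}\,k)^2/3$. For $z_{\rm in}\ge25$ and ${\rm Tr}\,k\le4\pi$, its magnitude is at most $1.2\times10^{-9}$, whatever the cancellations in $C_5$.

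*C2. The two-loop term.* For $0\le\omega\le1$, we have $|R|\le6H^2$ and $|\dot R|\le9(1+\omega)|1-3\omega|H^3\le36H^3$.

Driven by the same $\Delta L=2$ scatterings, the two-loop source is

$$
n_\gamma N^{eq}\sum_\alpha\Gamma_\alpha=\frac{9j_1}{32\pi}\,\frac{\bar m^2T^5}{v^4}\,\frac{\dot R\,\Sigma}{18(4\pi)^4}.
$$

The pair $(i,j)$ contributes $-{\rm Im}\,k_{ij}^2\,(1-1/X_{ij})/(M_i^3M_j)$ to $\mathcal J_1$. Dividing by Eq. (6) gives Eq. (13), with prefactor $3j_1/[2\pi^2j_2(4\pi)^4]=1.34\times10^{-4}$.

The evolution equation of SD has the form $\dot N=-\Gamma(N-N^{eq})$ with $\Gamma\ge0$. Any perturbative rate obeys $\Gamma\le T$, and $R$ decreases monotonically in magnitude. Hence

$$
|N^f|\le\int dt\,\Gamma\,|N^{eq}|\le\frac{\pi^2|\Sigma|\,|R_{\rm in}|}{36(4\pi)^4\zeta(3)}\le5.5\times10^{-5}\,H_{\rm in}^2|\Sigma| .
$$

The inequality $|k_{ij}|^2\le k_{ii}k_{jj}$ gives $|\Sigma|\le4\tilde m^2\ln(M_3/M_1)/v^4$. Setting $H_{\rm in}\le M_1\le10^8$ GeV and $M_3\le M_{Pl}$ yields Eq. (14).

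*C3. The upper bound.* Write $\mathcal J_n=\sum_ic_iM_i^{-2n}$. Since $\sum_\alpha\Omega_{\alpha i}^2=1$,

$$
v^4c_i=\sum_\alpha(m_\alpha^2-m_1m_3)\,{\rm Im}\,\Omega_{\alpha i}^2 .
$$

For $m_1\le m_\alpha\le m_3$, one has $|m_\alpha^2-m_1m_3|\le(m_3-m_1)m_\alpha$. Also $\sum_\alpha m_\alpha|\Omega_{\alpha i}|^2=v^2k_{ii}/M_i$. Therefore $|c_i|\le(m_3-m_1)k_{ii}/(v^2M_i)$.

With $z_i=M_i/T_{\rm in}$, Eq. (11) gives

$$
|N^0_{B-L}|\le\sigma\,\frac{(m_3-m_1)T_{\rm in}}{v^2}\sum_i\frac{k_{ii}}{z_i^3}\left(1-\frac{344}{z_i^2}\right).
$$

The function $z^{-3}(1-344/z^2)$ is positive and decreasing for $z\ge25$, and equals $2.88\times10^{-5}$ at $z=25$. This gives Eq. (15), up to the few-per-cent higher-order terms estimated in C1.

*C4. The spectral break.* The condition $H(T_{\rm in})\le10^{-2}T_{\rm in}$ and Eq. (1) imply

$$
\left(\frac{T_{\rm in}}{T_*}\right)^{(3\omega-1)/2}\le\frac{10^{-2}M_{Pl}}{3.42\,T_{\rm in}} .
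$$

This is weakest at the smallest allowed temperature, $T_{\rm in}=3.8\times10^{12}$ GeV. For $\omega=1$ it gives $T_*\ge2\times10^9$ GeV. Equation (2) with $G\mu\le10^{-7}$ then gives $f_*\gtrsim2$ MHz.

Conversely, $f_*\le1$ kHz implies $T_*\le7.5\times10^5$ GeV. Then $(3\omega-1)/2\le7.53/15.4$, so that $\omega\le0.66$ and $n_{GW}\le0.66$. Lowering the coefficient in Eq. (2) by a factor of ten would relax these limits only to $0.72$ and $0.73$.
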